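\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Sm}{{\mathcal S}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\CG}{{\mathcal C}^1_{\mathcal G}}
\newcommand{\xa}{{\bf x}_\alpha}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\veps}{\varepsilon}

\begin{document}
\title[Smooth Luzin approximation on metric spaces]{Smooth Luzin approximation and\\ approximate differentiability\\ on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{approximate differentiability, Luzin approximation, pointwise doubling measure, differentiable structure, Whitney theorem}
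\subjclass[2020]{26B05, 28A15, 28A75, 30L99}

\begin{abstract}
We prove Whitney's characterization of approximately differentiable functions, including the approximation by ${\mathcal C}^1$ functions, on every separable metric space with a pointwise doubling measure and an approximate differentiable structure. Conversely, for pointwise doubling measures, the ${\mathcal C}^1$ approximation of Lipschitz functions forces such a structure to exist. The doubling hypothesis is sharp: the characterization can fail in both directions if the doubling ratio is allowed to tend to infinity, however slowly. The examples also answer a question of Bate and Speight.
\end{abstract}

\maketitle

Luzin's theorem describes measurable functions as those which become continuous after a change on a set of small measure. Its first order counterpart is due to Whitney \cite{Wh}. A measurable function on $\R^n$ is approximately differentiable almost everywhere exactly when such a change makes it locally Lipschitz, and this happens exactly when such a change makes it continuously differentiable.

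The differentiable structures of Cheeger \cite{Ch} and Keith \cite{Ke1,Ke2} give a meaning to approximate differentiability on metric measure spaces. Durand-Cartagena, Ihnatsyeva, Korte and Szuma\'nska \cite[Theorem 2.1]{DIKS} proved the Lipschitz half of Whitney's theorem for complete spaces with a doubling measure and an approximate differentiable structure. De Donato \cite{DD} obtained Stepanov-type theorems for maps with values in metric spaces, again for doubling measures. This leaves two questions: is the doubling condition needed, and what becomes of the ${\mathcal C}^1$ half of the theorem?

Concerning the first question, Bate and Speight \cite{BS} showed that a strong differentiable structure forces the measure to be pointwise doubling, while an approximate one does not. Concerning the second, results are available when there is an underlying smooth structure; see \cite{BV,DM} for Carnot--Carath\'eodory spaces. Marchese and Merlo \cite{MM} proved that Lipschitz functions have ${\mathcal C}^1$ Luzin approximations with respect to a Radon measure on $\R^n$ if and only if the measure is a sum of rectifiable measures. For spaces with a Poincar\'e inequality, David \cite{Da} proved Luzin-type theorems for Cheeger derivatives and pointed out that ${\mathcal C}^1$ regularity is not defined there. The recent paper \cite{JPPQ} considers ${\mathcal C}^1$ maps with respect to an atlas, but for uniform approximation and with an atlas that depends on the admitted error.

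We address both questions. We use as ${\mathcal C}^1$ functions the local limits, in the Lipschitz seminorm, of smooth functions of a fixed countable family of Lipschitz functions. On $\R^n$ the coordinates generate the usual class. In general, all these functions are approximately differentiable at every point of one fixed system of closed charts, with continuous differentials. Our main result, Theorem \ref{main}, is the whole of Whitney's theorem for pointwise doubling measures, without completeness. In particular it holds in every Lipschitz differentiability space. The Lipschitz half only requires a localization of the known argument; the ${\mathcal C}^1$ half is the new part.

We complement the main result in two directions. Theorem \ref{converse} shows that, for pointwise doubling measures, the ${\mathcal C}^1$ Luzin property characterizes the existence of an approximate differentiable structure. This is a metric counterpart of the theorem of Marchese and Merlo. Theorem \ref{sharp} shows that pointwise doubling cannot be replaced by any bound $\mu(B(x,2r))\le\omega(r)\mu(B(x,r))$ with $\omega(r)\to\infty$ as $r\to0$. Our examples are non-doubling on all small scales. Bate and Speight \cite[Section 6]{BS} asked whether a space with an approximate differentiable structure can have this property.

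Section \ref{preli} contains the definitions and some lemmas. The main theorem is proved in Section \ref{char}, its converse in Section \ref{conv}, and the examples are constructed in Section \ref{examples}.

\section{Preliminaries}\label{preli}

\subsection{Whitney's theorem in $\R^n$}

The model for our results is the following; see also \cite[3.1.8, 3.1.16]{F}.

\begin{thm}[\cite{Wh}]\label{Whitney}
For a Lebesgue measurable function $f:\R^n\to\R$ the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is approximately differentiable almost everywhere;
\item[(b)] $f$ is locally Lipschitz on closed sets whose complements have arbitrarily small measure;
\item[(c)] $f$ agrees with functions in ${\mathcal C}^1(\R^n)$ outside sets of arbitrarily small measure;
\item[(d)] almost all of $\R^n$ is covered by countably many sets on which $f$ is Lipschitz.
\end{itemize}
\end{thm}

\subsection{Approximate differentiability in metric measure spaces}

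In what follows $(X,d)$ is a separable metric space and $\mu$ is a non-trivial, locally finite, Borel regular measure. Balls $B(x,r)$ are open, and $\LIP(f;A)$ is the Lipschitz constant of $f_{|A}$; we omit $A$ when $A=X$. By McShane's theorem, a real Lipschitz function on a subset extends to $X$ with the same constant. We say that a countable family of sets \emph{almost covers} $A$ if it covers $A$ up to a null set.

\begin{lem}\label{select}
Let $A$ be a measurable set of finite measure, almost covered by measurable sets $A_j$, and let $\veps>0$. There are finitely many closed, totally bounded sets $K_i$, at positive mutual distances and each contained in some $A\cap A_j$, such that $\mu(A\setminus\bigcup_iK_i)<\veps$.
\end{lem}

\begin{proof}
Make the sets $A\cap A_j$ disjoint, keep finitely many, and approximate them from inside by closed sets $K_i'$. These can be taken totally bounded, since for each $n$ finitely many closed balls of radius $1/n$ cover $A$ up to a set of arbitrarily small measure. Finally let $K_i=\{x\in K_i':\dist(x,K_l')\ge\rho\text{ for }l\ne i\}$ with $\rho>0$ small.
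\end{proof}

The measure $\mu$ is \emph{pointwise doubling} if
\[
\limsup_{r\to0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty\qquad\text{for $\mu$-a.e. }x.
\]
Equivalently, $X$ is almost covered by the Borel sets
\[
Q_n=\{x:\ 0<\mu(B(x,2r))\le n\mu(B(x,r))<\infty\text{ for }0<r<1/n\}.
\]
For such measures the Vitali covering theorem holds for fine covers by closed balls, and almost every point of a measurable set is a density point of it \cite[Section 3.4]{HKST}.

For a measurable function $f:E\to\R$ on a measurable set, and for $x\in E$ in the support of $\mu$, we write
\[
\|f\|_x=\operatorname{ap}\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.
\]
This is the infimum of those $\lambda>0$ for which $x$ is a density point of
\[
W_{x,\lambda}=\{y\in E:|f(y)-f(x)|\le\lambda d(x,y)\}.
\]
By Fubini's theorem, $\mu(B(x,r)\setminus W_{x,\lambda})$ is measurable in $x$. It is left-continuous in $r$, so conditions on all small radii may be tested on rational radii, and $x\mapsto\|f\|_x$ is measurable. On locally Lipschitz functions $\|\cdot\|_x$ is a seminorm. Moreover, $\|f\|_x\le\LIP(f;A)$ if $x\in A$ is a density point of $A\subset E$.

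\begin{defn}
A \emph{chart} is a measurable set $X_\alpha$ together with a Lipschitz map $\xa:X\to\R^{N(\alpha)}$, $N(\alpha)\ge0$. A function $f$ is \emph{approximately differentiable} at $x\in X_\alpha$, with differential $D^\alpha f(x)\in\R^{N(\alpha)}$, if
\[
\|f-D^\alpha f(x)\cdot\xa\|_x=0 .
\]
An \emph{approximate differentiable structure} is a countable family of charts almost covering $X$ such that every Lipschitz function has a unique differential at almost every point of every chart. Using ordinary limits instead of approximate ones gives the notions of \emph{Cheeger differentiability} and of a \emph{strong differentiable structure}.
\end{defn}

We do not require $\sup_\alpha N(\alpha)<\infty$. Differentials are automatically measurable: for compact $C$, we have $D^\alpha f(x)\in C$ if and only if $\inf_\lambda\|f-\lambda\cdot\xa\|_x=0$, where $\lambda$ runs over a countable dense subset of $C$.

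Given a structure, we may assume that the sets $X_\alpha$ are disjoint and that $\LIP(\xa)\le1$. Uniqueness at $x$ means that $\lambda\mapsto\|\lambda\cdot\xa\|_x$ is a norm. Hence, after removing a null set from the charts, there is a finite measurable function $M\ge1$ such that
\begin{equation}\label{M}
|D^\alpha f(x)|\le M(x)\|f\|_x
\end{equation}
whenever $f$ is approximately differentiable at $x\in X_\alpha$.

The next lemma is the classical two-point argument of \cite{Wh} and \cite[3.1.8]{F}, used for doubling measures in \cite{DIKS}.

\begin{lem}\label{twopoint}
Let $\mu$ be pointwise doubling and let $f:E\to\R$ be measurable. If $\|f\|_x<\lambda$ almost everywhere on a measurable set $A\subset E$, then $A$ is almost covered by measurable subsets on which $f$ is $3\lambda$-Lipschitz.
\end{lem}

\begin{proof}
For $k\ge n$, let $A_{n,k}$ be the set of $x\in A\cap Q_n$ such that
\[
\mu(B(x,r)\setminus W_{x,\lambda})\le\frac{1}{3n^2}\mu(B(x,r))\qquad\text{for }0<r<1/k.
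\]
These sets almost cover $A$. Let $x,y\in A_{n,k}$ and $0<r=d(x,y)<1/(2k)$. Since $B(x,r)\subset B(y,2r)\subset B(x,4r)$, the set $B(x,r)\setminus(W_{x,\lambda}\cap W_{y,\lambda})$ has measure at most $\frac23\mu(B(x,r))$. So there is $z\in B(x,r)\cap W_{x,\lambda}\cap W_{y,\lambda}$, and
\[
|f(x)-f(y)|\le\lambda d(x,z)+\lambda d(y,z)\le3\lambda r.
\]
It remains to cut $A_{n,k}$ into pieces of diameter less than $1/(2k)$.
\end{proof}

\subsection{Continuously differentiable functions}

\begin{defn}
Let $\G$ be a family of real Lipschitz functions on $X$. Denote by $\Sm$ the algebra of all functions $\Phi(u_1,\dots,u_m)$ with $u_i\in\G$ and $\Phi\in{\mathcal C}^1(\R^m)$. A function $g:X\to\R$ belongs to $\CG(X)$ if every point has a neighborhood $U$ such that
\[
\inf_{p\in\Sm}\LIP(g-p;U)=0 .
\]
\end{defn}

Functions in $\CG(X)$ are locally Lipschitz, and the class is stable under locally finite sums and under multiplication by elements of $\Sm$. The following lemma justifies the notation. Note that the sets $K_j$ do not depend on $g$.

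\begin{lem}\label{regular}
Let $X$ have an approximate differentiable structure and let $\G$ be countable. Then $X$ is almost covered by disjoint closed sets $K_j$, each contained in a chart, with the following property. Every $g\in\CG(X)$ is approximately differentiable at every point of $K_j$, and its differential is continuous on $K_j$. If the structure is also strong, the sets can be chosen so that every such $g$ is Cheeger differentiable at every point of $K_j$.
\end{lem}

\begin{proof}
By Luzin's theorem we can choose the sets $K_j\subset X_\alpha$, $\alpha=\alpha(j)$, so that $M$ is bounded on $K_j$ and each of the countably many functions $D^\alpha u$, $u\in\G$, is defined and continuous on $K_j$. By the chain rule, the same is true of $D^\alpha p$ for $p\in\Sm$. Suppose that $U$ is open and $\LIP(g-p_n;U)\to0$ with $p_n\in\Sm$. By \eqref{M}, $D^\alpha p_n$ converges uniformly on $K_j\cap U$ to a continuous map $\lambda$, and for $x\in K_j\cap U$
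\[
\|g-\lambda(x)\cdot\xa\|_x\le\LIP(g-p_n;U)+|D^\alpha p_n(x)-\lambda(x)|\to0 .
\]
For a strong structure we also require each $u\in\G$ to be Cheeger differentiable on $K_j$, and use the same estimate with ordinary upper limits.
\end{proof}

\begin{defn}
The family $\G$ is \emph{admissible} for a given structure if the components of all $\xa$ belong to $\Sm$, and there is $\Lambda\ge1$ such that each function $d(\cdot,z)$, $z\in X$, is a uniform limit of $\Lambda$-Lipschitz elements of $\Sm$.
\end{defn}

Countable admissible families always exist: take the components of the maps $\xa$ and the distances to the points of a countable dense set. In $\R^n$ the coordinates alone are admissible, as the functions $(|\cdot-z|^2+\eta^2)^{1/2}$ show, and they give $\CG(\R^n)={\mathcal C}^1(\R^n)$.

\begin{lem}\label{approx}
Let $\G$ be admissible, let $K\ne\emptyset$ be totally bounded and let $\eta,\rho>0$.
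\begin{itemize}
\item[(i)] If $h:K\to\R$ is $L$-Lipschitz, there is $p\in\Sm$ with $\LIP(p)\le\Lambda L$ and $|p-h|\le\eta$ on $K$.
\item[(ii)] There is $\chi\in\Sm$ with $0\le\chi\le1$ and $\LIP(\chi)\le3\Lambda/\rho$, such that $\chi=1$ on $K$ and $\chi=0$ outside the open $\rho$-neighborhood of $K$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Z\subset K$ be a fine finite net. Then $\min_{z\in Z}(h(z)+Ld(\cdot,z))$ is uniformly close to $h$ on $K$, and $\min_{z\in Z}d(\cdot,z)$ is uniformly close to $\dist(\cdot,K)$ on $X$. Replace the distance functions by $\Lambda$-Lipschitz approximations from $\Sm$. Replace $\min_zs_z$ by $-n^{-1}\log\sum_ze^{-ns_z}$, which is smooth, is $1$-Lipschitz for the maximum norm, and tends uniformly to the minimum. This proves (i), and gives a $\Lambda$-Lipschitz $q\in\Sm$ with $|q-\dist(\cdot,K)|\le\rho/4$. For (ii), compose $q$ with a ${\mathcal C}^1$ function that decreases from $1$ to $0$ on $[\rho/4,3\rho/4]$, is constant on both sides of this interval, and is $3/\rho$-Lipschitz.
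\end{proof}

\section{Whitney-type characterization}\label{char}

\begin{thm}\label{main}
Let $\mu$ be pointwise doubling, let $X$ have an approximate differentiable structure, and let $\G$ be admissible. For a measurable set $E\subset X$ and a measurable function $f:E\to\R$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is approximately differentiable $\mu$-a.e.\ in $E$.
\item[(b)] For every $\veps>0$ there is a closed set $F\subset E$ such that $\mu(E\setminus F)<\veps$ and $f_{|F}$ is locally Lipschitz.
\item[(c)] For every $\veps>0$ there are a closed set $F\subset E$ and $g\in\CG(X)$ such that $\mu(E\setminus F)<\veps$ and $f=g$ on $F$.
\item[(d)] $E$ is almost covered by measurable subsets on which $f$ is Lipschitz.
\item[(e)] $\|f\|_x<\infty$ for $\mu$-a.e.\ $x\in E$.
\end{itemize}
\end{thm}

\begin{rem}
For complete spaces with a doubling measure, the equivalence of (a), (b), (d) and (e) is the result of \cite[Section 2]{DIKS}. For $X=\R^n$ with its coordinates we recover all of Theorem \ref{Whitney}.
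\end{rem}

We do not use a Whitney decomposition of $X\setminus F$, since $X$ need not be a doubling metric space. Instead, $g$ is the sum of a series of corrections, a scheme familiar from Alberti's theorem on gradients \cite{Al}. One correction is provided by the following lemma.

\begin{lem}\label{step}
Under the hypotheses of Theorem \ref{main}, let $A$ be a measurable set of finite measure on which $M\le M_0$. Let $f:X\to\R$ be $L$-Lipschitz, $L>0$, and let $\veps>0$. There are $p\in\Sm$ and a closed set $K\subset A$ with $\mu(A\setminus K)<\veps$ such that
\[
\LIP(p)\le CL,\qquad\LIP(f-p;K)\le L/2,\qquad |f-p|\le L\ \text{ on }K,
\]
where $C$ depends only on $M_0$ and $\Lambda$.
\end{lem}

\begin{proof}
Put $\delta=1/(4\Lambda)$. By \eqref{M}, for almost every $x\in A\cap X_\alpha$ there is a rational vector $\lambda$ with $|\lambda|\le2M_0L$ and $\|f-\lambda\cdot\xa\|_x<\delta L/3$. Lemmas \ref{twopoint} and \ref{select} give closed, totally bounded sets $K_1,\dots,K_m\subset A$ and functions $\ell_i\in\Sm$ such that $K=\bigcup K_i$ satisfies $\mu(A\setminus K)<\veps$ and
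\[
\LIP(\ell_i)\le2M_0L,\qquad \LIP(f-\ell_i;K_i)\le\delta L.
\]
The mutual distances of the $K_i$ are at least $2\rho$ for some $\rho\in(0,1]$. By Lemma \ref{approx} there are $h,h_i\in\Sm$ with
\begin{align*}
\LIP(h)&\le\Lambda L, & |f-h|&\le L\rho/2\ \text{ on }K,\\
\LIP(h_i)&\le\Lambda\delta L, & |f-\ell_i-h_i|&\le L\rho/2\ \text{ on }K_i .
\end{align*}
Let $\chi_i$ be the cutoff associated with $K_i$ and $\rho$, and define
\[
v_i=\ell_i+h_i-h,\qquad p=h+\sum_i\chi_iv_i .
\]
With $C_1=2M_0+2\Lambda$ we have $\LIP(v_i)\le C_1L$. Since $|v_i|\le L\rho$ on $K_i$, we have $|v_i|\le(1+C_1)L\rho$ on the $\rho$-neighborhood of $K_i$. Therefore $\LIP(\chi_iv_i)\le C_1L+3\Lambda(1+C_1)L$. These neighborhoods are disjoint, so $\LIP(p)\le CL$.

On $K_i$ we have $f-p=f-\ell_i-h_i$. Thus $|f-p|\le L\rho/2$ on $K$ and $\LIP(f-p;K_i)\le(1+\Lambda)\delta L\le L/2$. If $x$ and $y$ lie in different sets $K_i$, the values of $f-p$ at these points differ by at most $L\rho\le Ld(x,y)/2$.
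\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Longrightarrow$(e) holds because $\|f\|_x\le|D^\alpha f(x)|$, and (e)$\Longrightarrow$(d) follows from Lemma \ref{twopoint} applied to the sets $\{x:\|f\|_x<n\}$.

(d)$\Longrightarrow$(a) Let $f$ be Lipschitz on a measurable set $A\subset E$, and let $\tilde f$ be a Lipschitz extension of $f_{|A}$. At a density point $x\in A$ we have $\|f-\tilde f\|_x=0$. Hence $f$ is approximately differentiable at almost every point of $A$.

(c)$\Longrightarrow$(b) is clear, and (b)$\Longrightarrow$(d) follows from separability.

(d)$\Longrightarrow$(c) Suppose first that $\mu(E)<\infty$. By Lemma \ref{select} there is a closed, totally bounded set $A_0\subset E$ with $\mu(E\setminus A_0)<\veps/2$, on which $M$ is bounded and $f$ is $L$-Lipschitz for some $L>0$. Extend $f_{|A_0}$ to an $L$-Lipschitz function $f_0$.

Given $A_k$ and a $2^{-k}L$-Lipschitz function $f_k$, Lemma \ref{step} provides $p_k\in\Sm$ and a closed set $A_{k+1}\subset A_k$ with $\mu(A_k\setminus A_{k+1})<2^{-k-2}\veps$. Let $f_{k+1}$ be a $2^{-k-1}L$-Lipschitz extension of $(f_k-p_k)_{|A_{k+1}}$. The set $F=\bigcap A_k$ is closed and totally bounded, and $\mu(E\setminus F)<\veps$. We may assume that $F\neq\emptyset$. We have
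\[
\Big|f-\sum_{j\le k}p_j\Big|=|f_k-p_k|\le2^{-k}L\ \text{ on }F,\qquad\sum_k\LIP(p_k)\le2CL.
\]
Hence $\sum p_k$ converges everywhere, and in the Lipschitz seminorm, to a function $g\in\CG(X)$ which equals $f$ on $F$.

In general, let $\emptyset=U_0\subset U_1\subset\cdots$ be open sets of finite measure that cover $X$. Apply the first case to $E_k=E\cap U_k\setminus U_{k-1}$, with $2^{-k}\veps$ in place of $\veps$, to obtain $F_k$ and $g_k$. Shrinking $F_k$ slightly, we find a decreasing sequence $\rho_k\to0$ with $\dist(F_k,X\setminus U_k)\ge2\rho_k>0$. Since $F_k$ misses $U_j$ for $j<k$, the open $\rho_k$-neighborhoods of the sets $F_k$ are disjoint and form a locally finite family. Let $\chi_k$ be the corresponding cutoffs from Lemma \ref{approx}. Then $F=\bigcup F_k$ and $g=\sum\chi_kg_k$ are as required.
\end{proof}

A complete space with a strong differentiable structure is called a \emph{Lipschitz differentiability space}. By \cite[Section 2]{BS}, its measure is pointwise doubling and its charts also form an approximate differentiable structure. Theorem \ref{main} and Lemma \ref{regular} therefore give the following.

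\begin{cor}
Theorem \ref{main} holds in every Lipschitz differentiability space. Such a space is almost covered by closed charts $K_j$ with the following property. A measurable function is approximately differentiable almost everywhere if and only if, outside sets of arbitrarily small measure, it agrees with locally Lipschitz functions that are Cheeger differentiable at every point of every $K_j$, with differential continuous on $K_j$.
\end{cor}

\section{Characterization of differentiable structures}\label{conv}

The class $\CG(X)$ is defined without reference to charts. We now show that property (c) produces them.

\begin{thm}\label{converse}
Let $\mu$ be pointwise doubling. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ has an approximate differentiable structure.
\item[(ii)] There is a countable family $\G$ of Lipschitz functions such that every Lipschitz function on $X$ agrees with elements of $\CG(X)$ outside sets of arbitrarily small measure.
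\end{itemize}
If {\rm(ii)} holds, the coordinates can be chosen from $\G$.
\end{thm}

For countable $\G$, let $\Pol$ be the countable set of polynomials with rational coefficients in elements of $\G$. By the Weierstrass theorem in ${\mathcal C}^1$ and separability,
\begin{equation}\label{poly}
\begin{gathered}
\text{for $g\in\CG(X)$ and $\delta>0$, countably many open sets $U$ cover $X$,}\\
\text{each with $\LIP(g-p;U)<\delta$ for some $p\in\Pol$.}
\end{gathered}
\end{equation}
This gives an obstruction to (ii), which needs no assumption on the growth of $\mu$.

\begin{lem}\label{separated}
Let $S$ be a measurable set, $c>0$, and let $\{f_\sigma\}$ be an uncountable family of Lipschitz functions. Suppose that $\LIP(f_\sigma-f_{\sigma'};F)\ge c$ whenever $\sigma\ne\sigma'$ and $F\subset S$ is measurable with $\mu(F)>0$. Then for every countable $\G$ there is $\sigma$ such that
\[
\mu(S\cap\{f_\sigma=g\})=0\qquad\text{for all }g\in\CG(X).
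\]
\end{lem}

\begin{proof}
Otherwise \eqref{poly} gives, for each $\sigma$, a polynomial $p_\sigma\in\Pol$ and a measurable set $F_\sigma\subset S$ of positive measure with $\LIP(f_\sigma-p_\sigma;F_\sigma)<c/2$. Uncountably many indices share the same polynomial, and the corresponding sets $F_\sigma$ have pairwise null intersections. This is impossible for a $\sigma$-finite measure.
\end{proof}

Call $u=(u_1,\dots,u_n)\in\G^n$ \emph{independent at $x$} if $\lambda\mapsto\|\lambda\cdot u\|_x$ is a norm on $\R^n$. Let $n(x)$ be the supremum of the lengths of such tuples; it is a measurable function. The proof of the next lemma combines a dimension count in the spirit of \cite{Ch,Ke1} with the method of \cite[Section 4]{Ba}, in which one adds functions that oscillate at one range of scales and are flat below it.

\begin{lem}\label{finite}
If $\mu$ is pointwise doubling and $\G$ satisfies {\rm(ii)}, then $n(x)<\infty$ almost everywhere.
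\end{lem}

\begin{proof}
Suppose that $n(x)=\infty$ on a measurable set $A\subset Q_C$, where $C\in\N$ and $0<\mu(A)<\infty$. Fix an open set $O\supset A$ of finite measure.

\smallskip\noindent
\emph{Step 1. For each $\veps\in(0,1)$, the set $A$ is almost covered by measurable sets $A'\subset A$, each with a Lipschitz function $v$ such that $\LIP(v;A')\le6$ and, for all $x\in A'$,}
\begin{equation}\label{osc}
\|v\|_x>\frac12,\qquad\liminf_{r\to0}\ \sup_{y\in A'\cap B(x,r)}\frac{|v(y)-v(x)|}{r}<\veps .
\end{equation}

Put $\gamma=\veps/8$. Since $A\subset Q_C$, the usual volume argument shows that for $x\in A$ and small $r$, a $\gamma r$-separated subset of $A\cap B(x,r)$ has at most $N_0=N_0(\veps,C)$ points. Fix $N>\lceil6/\gamma\rceil^{N_0}$. For each $x\in A$, Riesz's lemma gives rational linear combinations $v_1,\dots,v_N$ of elements of $\G$ with $\|v_i\|_x<1$ and $\|v_i-v_j\|_x>1/2$ for $i\ne j$. There are only countably many such tuples. By Lemma \ref{twopoint}, $A$ is almost covered by measurable subsets $A''$ on which one tuple serves for all $x$ and all its members are $3$-Lipschitz.

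Let $x\in A''$, let $r$ be small, and let $Z$ be a maximal $\gamma r$-separated subset of $A''\cap B(x,r)$. The vectors $\big((v_i(z)-v_i(x))/r\big)_{z\in Z}$ lie in $[-3,3]^Z$, so two of them differ by at most $\gamma$ in every coordinate. For the corresponding $v=v_i-v_j$ we get $|v-v(x)|\le7\gamma r$ on $A''\cap B(x,r)$. For each $x$, one pair $(i,j)$ occurs for arbitrarily small $r$. Splitting $A''$ according to this pair proves the claim.

\smallskip\noindent
\emph{Step 2. Given $\delta,\tau>0$, there are a measurable set $S\subset A$ with $\mu(A\setminus S)<\delta$, a number $\rho\in(0,\tau)$ and a $7$-Lipschitz function $h:X\to[-\tau,\tau]$ such that}
\begin{itemize}
\item[(1)] $h(x)=h(y)$ \emph{if $x,y\in S$ and} $d(x,y)<\rho$;
\item[(2)] \emph{for each $x\in S$ there is $y\in A$ with $\rho\le d(x,y)<\tau$ and} $|h(y)-h(x)|\ge d(x,y)/4$.
\end{itemize}

Choose $n\in\N$ with $C\mu(O)/n<\delta/4$, and apply Step 1 with $\veps=1/(8n)$. Lemma \ref{select} gives finitely many sets $K_i\subset A$, with functions $v_i$ as in Step 1, whose union $K$ satisfies $\mu(A\setminus K)<\delta/4$. Let $\tau'\in(0,\tau)$ be smaller than their mutual distances, and put
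\[
h_0=\dist(v_i,\tau'\Z)\quad\text{on }K_i .
\]
Then $h_0$ is $6$-Lipschitz on $K$ and $0\le h_0\le\tau/2$. For $x\in K_i$ and all $y\in K$ close enough to $x$, we have $|h_0(y)-h_0(x)|=|v_i(y)-v_i(x)|$. By the first inequality in \eqref{osc}, every density point $x\in K_i$ of $K_i$ is a limit of points $y\in K_i$ with $|h_0(y)-h_0(x)|>d(x,y)/2$. So there is $\rho_0\in(0,\tau)$ such that the relatively open set $S_0$ of those $x\in K$ which admit such a point $y\in K$ with $\rho_0<d(x,y)<\tau$ satisfies $\mu(K\setminus S_0)<\delta/4$.

We now flatten $h_0$. By \eqref{osc}, each $x\in K$ has arbitrarily small radii $r<\min\{\rho_0,1/C\}$ with $B(x,r)\subset O$ and $|h_0-h_0(x)|\le\veps r$ on $K\cap B(x,r)$. Among the closed balls about $x$ of radii $r/2+lr/(4n)$, $0\le l\le n$, there are two consecutive ones $B'\subset B$ with
\[
\mu(B\setminus B')\le\mu(B(x,r))/n\le C\mu(B)/n .
\]
The Vitali theorem gives finitely many disjoint balls $B_l$ of this kind, with associated $x_l$, $r_l$ and $B_l'$, such that $\mu(K\setminus\bigcup B_l)<\delta/4$. Then $S=S_0\cap\bigcup B_l'$ satisfies $\mu(A\setminus S)<\delta$.

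Define $h=h_0(x_l)$ on $K\cap B_l'$. If $y\in K\cap B_l'$ and $z\in K\cap B_m'$ with $l\ne m$, then $d(y,z)\ge\max\{r_l,r_m\}/(4n)$. Consequently
\[
|h(y)-h(z)|\le6d(y,z)+\veps(r_l+r_m)\le7d(y,z).
\]
Also $|h-h_0|\le\rho_0/8$ where $h$ is defined. Extend $h$ to $K$ by McShane's theorem and truncate it between $h_0-\rho_0/8$ and $h_0+\rho_0/8$. Then extend it to $X$ and truncate at $\pm\tau$. Properties (1) and (2) hold with $\rho=\min_lr_l/(4n)$.

\smallskip\noindent
\emph{Step 3.} Apply Step 2 successively with $\delta_k=2^{-k-1}\mu(A)$, $\tau_1=1$ and $\tau_{k+1}=\rho_k/1000$, obtaining $S_k$, $\rho_k$ and $h_k$. The set $S=\bigcap S_k$ has positive measure, and $\sum_{j>k}\tau_j\le\rho_k/999$. For $\sigma\subset\N$ let $f_\sigma=\sum_{k\in\sigma}h_k$ on $S$.

If $x\ne y$ are in $S$ and $k$ is the least index with $\rho_k\le d(x,y)$, the terms with $j<k$ agree at $x$ and $y$ by (1). Hence $|f_\sigma(x)-f_\sigma(y)|\le7d(x,y)+2\rho_k/999\le8d(x,y)$. Extend $f_\sigma$ to a Lipschitz function on $X$.

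Suppose that $\sigma\triangle\sigma'$ is infinite and that $F\subset S$ is measurable with positive measure. Take a density point $x\in F$ of $F$ and a large $k\in\sigma\triangle\sigma'$. Let $y\in A$ be given by (2) for $h_k$, and put $r=d(x,y)$. Since $y\in Q_C$,
\[
\mu(B(y,r/100))\ge C^{-9}\mu(B(y,3r))\ge C^{-9}\mu(B(x,2r)).
\]
So for large $k$ there is $z\in F\cap B(y,r/100)$. As $d(x,z)<\rho_{k-1}$, the terms with $j<k$ agree at $x$ and $z$. Thus the values of $f_\sigma-f_{\sigma'}$ at $x$ and $z$ differ by at least
\[
\frac r4-\frac{7r}{100}-\frac{2r}{999}\ge\frac{d(x,z)}{10}.
\]
There are uncountably many subsets of $\N$ with pairwise infinite symmetric differences, so Lemma \ref{separated} contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
(i)$\Longrightarrow$(ii) is Theorem \ref{main} for a countable admissible family.

(ii)$\Longrightarrow$(i) For $n\ge0$ and $u\in\G^n$, let $X_u$ be the set of points where $n(x)=n$ and $u$ is independent. By Lemma \ref{finite}, these countably many measurable sets almost cover $X$. Let $f$ be Lipschitz. By (ii), \eqref{poly} and the density theorem, $\inf_{p\in\Pol}\|f-p\|_x=0$ for almost every $x$.

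If $x\in X_u$, then by the maximality of $u$ each $w\in\G$ satisfies $\|w-\lambda\cdot u\|_x=0$ for some $\lambda$. By the chain rule the same holds for each $p\in\Pol$. Hence $\inf_\lambda\|f-\lambda\cdot u\|_x=0$ almost everywhere on $X_u$. Since $u$ is independent at $x$, the infimum is attained at exactly one $\lambda$. Thus the charts $(X_u,u)$ form an approximate differentiable structure.
\end{proof}

\section{Sharpness of the doubling condition}\label{examples}

\begin{thm}\label{sharp}
Let $\omega(r)\to\infty$ as $r\to0$. There is a compact connected metric space $X$ with a probability measure $\mu$ of full support and an approximate differentiable structure, consisting of a single one-dimensional chart, such that
\begin{equation}\label{gauge}
\mu(B(p,2r))\le\omega(r)\mu(B(p,r))\qquad\text{for all $p\in X$ and small $r$},
\end{equation}
and the following hold.
\begin{itemize}
\item[(1)] Some continuous function has approximate differential zero at every point, but is not Lipschitz on any measurable set of positive measure.
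\item[(2)] There is a closed set $A$ with $\mu(A)\ge1/2$ whose characteristic function is not approximately differentiable at any point of $A$.
\item[(3)] For every countable $\G$, some Lipschitz function agrees with each element of $\CG(X)$ only on a null set.
\item[(4)] For every $\lambda>1$, $\mu(B(p,\lambda r))/\mu(B(p,r))\to\infty$ as $r\to0$, uniformly in $p$.
\end{itemize}
\end{thm}

In the notation of Theorem \ref{main}, (1) shows that (a) implies none of (b), (c), (d). Statement (2) shows that neither (b) nor (d) implies (a), and (3) shows that (b) does not imply (c). Statement (4) answers the question of Bate and Speight.

The space is the product of an interval and an infinite torus on which, by concentration of measure, Lipschitz functions have approximate differential zero almost everywhere. That the density theorem can fail in infinite dimensions is known from the work of Preiss \cite{Pr}. The point here is to make it fail while keeping a differentiable structure.

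\subsection{The space}

Choose $R_n$ strictly decreasing to $0$ with $\omega\ge2\cdot8^n$ on $(0,R_n]$, and put $a_i=2^{-i-2}R_i$. Then $\sum_{i>n}a_i\le R_{n+1}/4$. Consider the compact group
\[
Y=\prod_{i\ge1}\R/2a_i\Z
\]
with Haar probability measure $\nu$. We represent the coordinates of $z\in Y$ by $z_i\in(-a_i,a_i]$, and write
\[
|z|=\sum_i|z_i|,\qquad V(r)=\nu\{z:|z|<r\}.
\]
\emph{Lipschitz functions on $Y$ are understood with respect to the metric $|x-y|$.} Multiplying the first $n$ coordinates by $\lambda>1$, or dividing them by $8$, gives
\begin{align}
V(\lambda r)&\ge\lambda^nV(r)&&\text{if }\lambda r\le a_n,\label{lower}\\
V(2r)&\le8^nV(r/2)&&\text{if }\textstyle\sum_{i>n}a_i\le r/4.\label{upper}
\end{align}
In particular, $V(\lambda r)/V(r)\to\infty$ as $r\to0$ for every $\lambda>1$.

We next perturb the metric. Let $\kappa_k=2-2^{-k}$ for $k\ge0$, and $\kappa_k'=(\kappa_{k-1}+\kappa_k)/2$ for $k\ge1$. Choose $s_k$ strictly decreasing to $0$, and then indices $i(k)$, such that
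\begin{equation}\label{choice}
V\Big(\frac{s_k}{\kappa_k'}\Big)\ge k2^{k+1}V\Big(\frac{s_k}{\kappa_k}\Big),\qquad
a_{i(k)}\le\min\Big\{\frac{s_k}4,\frac{s_k}{\kappa_{k-1}}-\frac{s_k}{\kappa'_k}\Big\}.
\end{equation}
Define
\begin{gather*}
H_k=\{y:|y_{i(k)}|<2^{-k-1}a_{i(k)}\},\\
w_k(y)=s_k/2-\max\{0,\,2^{-k-1}a_{i(k)}-|y_{i(k)}|\}.
\end{gather*}
Then $H_k$ is open and $\nu(H_k)=2^{-k-1}$. The function $w_k$ is $1$-Lipschitz, takes values in $[s_k/4,s_k/2]$, and is less than $s_k/2$ exactly on $H_k$. Since $w_k$ is positive and $1$-Lipschitz,
\[
\varrho_k(x,y)=\min\{\kappa_k|x-y|,\ w_k(x)+w_k(y)\}
\]
is a metric. Put $\varrho_0(x,y)=|x-y|$ and $\varrho=\sup_{k\ge0}\varrho_k$. We have $|x-y|\le\varrho(x,y)\le2|x-y|$, and $\varrho(x,y)\ge\kappa_k|x-y|$ when $|x-y|\le s_k/4$. So for every $\delta>0$, all small $s$ and all $x$,
\begin{equation}\label{balls}
\{y:|y-x|<s/2\}\subset B_\varrho(x,s)\subset\{y:|y-x|<(1+\delta)s/2\}.
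\end{equation}

Finally, let $X=Y\times[0,1]$, let $\mu$ be the product of $\nu$ and Lebesgue measure, and let
\[
d((x,t),(y,t'))=\max\{\varrho(x,y),|t-t'|\}.
\]
Balls in $X$ are products of balls. Hence \eqref{gauge} follows from \eqref{upper}, applied for $R_{n+1}<r\le R_n$, and (4) follows from \eqref{lower} and \eqref{balls}.

\subsection{Lipschitz functions on the torus}

Part (i) below is a square function estimate of the kind introduced by Dorronsoro \cite{Do}. Part (iii) uses the standard martingale method for concentration inequalities.

\begin{lem}\label{conc}
For each $\veps\in(0,1)$ there are a sequence $r_j\downarrow0$ and probability measures $P_j$ on $Y$ such that the operators $T_jh(x)=\int h(x+z)\,dP_j(z)$ have the following properties.
\begin{itemize}
\item[(i)] $\sum_jr_j^{-2}\|T_jh-h\|^2_{L^2(\nu)}<\infty$ for every Lipschitz $h$.
\item[(ii)] $\sup_i\int|z_i|\,dP_j=o(r_j)$ as $j\to\infty$.
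\item[(iii)] To each small $s>0$ one can assign $j=j(s)$ with $r_j\le s$ so that
\[
\frac{\nu\{y\in B_\varrho(x,s):|h(y)-T_jh(x)|>\veps s\}}{\nu(B_\varrho(x,s))}\to0\qquad\text{as }s\to0,
\]
uniformly in $x\in Y$ and in $1$-Lipschitz functions $h$.
\end{itemize}
\end{lem}

\begin{proof}
For $\beta>0$ let $P=Z^{-1}e^{-\beta|z|}\nu$, where $Z$ is the normalizing constant. Under $P$ the coordinates are independent and symmetric, and $|z_i|$ is an exponential variable of rate $\beta$ conditioned to lie in $[0,a_i]$. Its mean is $\beta^{-1}(1-u/(e^u-1))$, where $u=\beta a_i$. With $b_i=\min\{a_i,1/\beta\}$ it follows that
\begin{equation}\label{moments}
\frac{b_i}3\le\int|z_i|\,dP\le b_i,\quad\int z_i^2\,dP\le2b_i^2,\quad\int e^{|z_i|/(2b_i)}\,dP\le2 .
\end{equation}
Put $r=r(\beta)=\int|z|\,dP$ and $m=\beta r$. Then $\sum b_i\le3r$. The function $r(\beta)$ is positive and continuous, and $r\to0$, $m\to\infty$ as $\beta\to\infty$.

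Let $h$ be $1$-Lipschitz, and let $\Delta_i$ be its martingale differences under $P$ with respect to the coordinates. Then $|\Delta_i|\le|z_i|+b_i$. From \eqref{moments} and the inequality $e^u\le1+u+u^2e^{|u|}$ we get, for $|\theta|\le\beta/4$,
\[
{\mathbb E}\big[e^{\theta\Delta_i}\mid z_1,\dots,z_{i-1}\big]\le\exp(C_0\theta^2b_i^2),
\]
with an absolute constant $C_0\ge1$. Since $\sum b_i^2\le3r/\beta$, Markov's inequality with $\theta=\pm\eta\beta/(6C_0)$ gives
\begin{equation}\label{tail}
P\Big\{\Big|h-\int h\,dP\Big|\ge\eta r\Big\}\le2e^{-c\eta^2m},\qquad0<\eta\le1,\quad c=\frac1{12C_0}.
\end{equation}

Set $\delta=c\veps^2/10$ and $r_j=(1+\delta)^{-j}$. For large $j$, which are the only indices we use, choose $\beta_j$ with $r(\beta_j)=r_j$. Let $P_j$, $Z_j$, $m_j$ be the corresponding objects. Then $\beta_j\to\infty$ and $m_j\to\infty$. Statement (ii) follows from $b_i\le1/\beta_j=r_j/m_j$.

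For (iii), choose $j$ with $(1+\delta)r_j\le s/2<(1+\delta)^2r_j$. By \eqref{balls}, for small $s$,
\[
\{z:|z|<(1+\delta)r_j\}\subset B_\varrho(x,s)-x\subset\{z:|z|<(1+4\delta)r_j\}.
\]
By \eqref{tail} for $h(z)=|z|$, the set where $\big||z|-r_j\big|<\delta r_j$ has $P_j$-measure at least $1/2$ for large $j$. Therefore $\nu(B_\varrho(x,s))\ge\frac12Z_je^{(1-\delta)m_j}$. By \eqref{tail} for $h(x+\cdot)$, the numerator in (iii) is at most $2Z_je^{(1+4\delta)m_j}e^{-10\delta m_j}$. The quotient is at most $4e^{-5\delta m_j}$, which proves (iii).

For (i), expand a $1$-Lipschitz function $h$ in the characters of $Y$. These are indexed by finitely supported sequences $\xi$ with $\xi_i\in(\pi/a_i)\Z$. Taking difference quotients in the $i$-th coordinate shows that
\[
\sum_\xi\xi_i^2|\hat h(\xi)|^2\le1\qquad\text{for every }i.
\]
Put $\Xi^2=\sum_i\xi_i^2/i^2$. The numbers $b_i$ are non-increasing, so $b_i\le3r_j/i$. By independence, symmetry and \eqref{moments},
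\[
0\le1-\widehat{P_j}(\xi)=\int(1-\cos(\xi\cdot z))\,dP_j\le\min\{2,\,9r_j^2\Xi^2\}.
\]
Summing two geometric series gives $\sum_jr_j^{-2}|1-\widehat{P_j}(\xi)|^2\le C(\veps)\Xi^2$. By Plancherel's theorem, the sum in (i) is at most $C(\veps)\sum_ii^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We have already checked \eqref{gauge} and (4). By (4), the ball $B(p,s/2)$ is a vanishing proportion of $B(p,s)$. Hence $\|u\|_p=0$ provided that, for every $\veps>0$, the inequality $|u-u(p)|\le\veps s$ holds on $B(p,s)$ outside a set of relative measure $o(1)$ as $s\to0$.

\smallskip\noindent
\emph{The differentiable structure.} The chart is $X$ with the coordinate $t$. Differentials are unique, because $|t'-t|\ge s/2$ on half of each small ball $B((x,t),s)$.

Let $f$ be Lipschitz on $X$. After scaling, each $f_t=f(\cdot,t)$ is $1$-Lipschitz on $Y$. Fix $\veps$ and apply Lemma \ref{conc}. By (i), the Borel sets
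\[
G_J=\{(x,t):|T_jf_t(x)-f_t(x)|\le\veps r_j\text{ for all }j\ge J\}
\]
almost cover $X$. By Fubini's theorem, at almost every $p=(x,t)$ the derivative $\partial_tf(p)$ exists and $t$ is a density point of $\{t':(x,t')\in G_J\}$ for some $J$. Fix such a point and let $j=j(s)$. By (iii), all $(y,t')\in B(p,s)$ outside a set of relative measure $o(1)$ satisfy both $(x,t')\in G_J$ and $|f_{t'}(y)-T_jf_{t'}(x)|\le\veps s$. For these points and small $s$,
\[
|f(y,t')-f(p)-\partial_tf(p)(t'-t)|\le3\veps s .
\]
Letting $\veps\to0$ along a sequence, we conclude that $\partial_tf$ is the approximate differential of $f$ almost everywhere.

\smallskip\noindent
\emph{Proof of (2).} Let $x\notin H_k$. For $y\notin H_k$ we have $w_k(x)+w_k(y)=s_k$, so
\[
B_\varrho(x,s_k)\setminus H_k\subset\{y:|y-x|<s_k/\kappa_k\}.
\]
On the other hand, $B_\varrho(x,s_k)$ contains $H_k\cap\{y:|y-x|<s_k/\kappa_{k-1}\}$. Indeed, for $y$ in this set we have $\varrho_l(x,y)\le\kappa_{k-1}|y-x|<s_k$ if $l<k$, $\varrho_k(x,y)\le w_k(x)+w_k(y)<s_k$, and $\varrho_l(x,y)\le s_{k+1}$ if $l>k$. By \eqref{choice} and the independence of the coordinates, this set has measure at least
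\[
2^{-k-1}V(s_k/\kappa_k')\ge kV(s_k/\kappa_k).
\]
Thus $Y\setminus H_k$ has relative measure at most $1/k$ in $B_\varrho(x,s_k)$. The closed set $A=(Y\setminus\bigcup H_k)\times[0,1]$ therefore has lower density zero at each of its points, and $\mu(A)\ge1/2$. Its characteristic function is not even approximately continuous at any point of $A$.

\smallskip\noindent
\emph{Proof of (3).} Let $F\subset X$ be measurable with $\mu(F)>0$, and let $i$ be any index. By Fubini's theorem, $F$ contains two distinct points $p=(y,t)$ and $p'=(y',t)$ that differ only in the $i$-th coordinate, with $y_i$ and $y_i'$ of the same sign. For them
\begin{equation}\label{pair}
\big||y_i|-|y_i'|\big|\ge d(p,p')/2 .
\end{equation}
Hence Lemma \ref{separated} applies, with $S=X$ and $c=1/2$, to the Lipschitz functions $f_\sigma(y,t)=\sum_{i\in\sigma}|y_i|$, $\sigma\subset\N$.

\smallskip\noindent
\emph{Proof of (1).} Apply parts (ii) and (iii) of Lemma \ref{conc} to $h(y)=|y_i-x_i|$, with $\veps=1/(2k^3)$. We obtain numbers $\tau_k\downarrow0$ such that for all $i$, all $x$ and all $s<\tau_k$,
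\begin{equation}\label{coord}
\nu\{y\in B_\varrho(x,s):|y_i-x_i|>s/k^3\}\le k^{-3}\nu(B_\varrho(x,s)).
\end{equation}
Choose $i_1<i_2<\cdots$ with $k^3a_{i_k}<\tau_k$, and define the continuous function
\[
f(y,t)=\sum_{k\ge1}k|y_{i_k}| .
\]
By \eqref{pair}, $\LIP(f;F)\ge k/2$ for every $k$ and every measurable set $F$ of positive measure.

For small $s$, let $K=K(s)$ be the largest $k$ with $k^3a_{i_k}>s$. Then $s<\tau_K$, and $K\to\infty$ as $s\to0$. The terms with $k>K$ have sum at most $s\sum_{k>K}k^{-2}\le s/K$. By \eqref{coord}, outside a subset of $B_\varrho(x,s)$ of relative measure at most $K^{-2}$, we have $\sum_{k\le K}k|y_{i_k}-x_{i_k}|\le s/K$. So for every $p\in X$, the bound $|f-f(p)|\le2s/K$ holds on $B(p,s)$ outside a set of relative measure at most $K^{-2}$. Hence $\|f\|_p=0$.
\end{proof}

\begin{cor}
Let $\omega:(0,1)\to[1,\infty)$ be non-increasing. The equivalences of Theorem \ref{main} hold in all spaces with an approximate differentiable structure that satisfy \eqref{gauge} if and only if $\omega$ is bounded.
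\end{cor}

\begin{rem}
This settles the question for growth conditions on the measure. We do not claim that Whitney's theorem fails in every individual space whose measure is not pointwise doubling.
\end{rem}

\end{document}
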